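\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\newcommand{\p}{\partial}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}

\title{On maximal subfields and conjugacy in a skew-field of formal
pseudo-differential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Let $k$ be a field of characteristic zero. By an {\it $n$-dimensional local
field} over $k$ we mean a field of iterated Laurent series
$k((T_1))\dots((T_n))$. Parshin \cite{P} introduced a non-commutative object
of this kind, of dimension $2n$. It is the skew-field
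$$P=k((x_1))\dots((x_n))((\p_1^{-1}))\dots((\p_n^{-1}))$$
of formal pseudo-differential operators, and it contains the ring
$$E=k[[x_1,\dots,x_n]]((\p_1^{-1}))\dots((\p_n^{-1})).$$
Let $P_-$ and $E_-$ consist of the operators in which only negative powers of
$\p_n$ occur. By \cite[Theorem 1]{P}, commuting operators $L_i\in\p_i+E_-$,
$i=1,\dots,n$, are simultaneously conjugate to $\p_1,\dots,\p_n$. It follows
that their centralizer is an $n$-dimensional local field. For $n=1$ these
facts go back to Schur \cite{Sch} and Sato \cite{SS}.

When the coefficients have poles, there are obstructions to conjugacy. For
$n=1$ and for normalized operators, they are given by the residues of
fractional powers \cite[Theorem 2]{P}. Zheglov \cite{Z1} gave a conjugacy
criterion in two-dimensional local skew-fields of characteristic zero with
central last residue field; this class contains $P$ for $n=1$. In several
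variables he extended Schur's theory to quasi-elliptic rings of operators
whose coefficients are Taylor series \cite{Z2,Z3}. We know of no description
of the conjugacy classes, or of the maximal subfields, of $P$ itself for
$n\ge2$.

The purpose of this paper is to treat commuting operators in $P$ for all $n$,
with no condition on their number, orders, highest terms or poles. We prove
that {\it every maximal commutative subring of $P$ is an $n$-dimensional local
field}, and we obtain all these subrings from Lagrangian fibrations of the
commutative field of symbols (theorem 1). In particular, every operator in
$P$ belongs to a completely integrable system.

We then reduce the conjugacy of commuting families to the question whether a
closed $1$-form is logarithmic (theorem 2). For $n$ independent operators the
form is uniquely determined, and this gives an explicit criterion. For a
general family, the criterion involves the choice of a maximal subfield
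containing it. In the situation closest to Parshin's theorem, namely
$L_i\in\p_i+P_-$, the conjugacy classes are freely parametrized by $n$ series
with constant coefficients (theorem 3). The residues of monomials in the
$L_i$, which suffice for $n=1$, do not separate these classes for $n\ge2$.

Several ideas come from elsewhere. Comparing two embeddings through the
associated bimodules is the method of the Skolem--Noether theorem. The
expansion of $\p$ in powers of $L$ is a classical source of conservation laws
in one variable \cite{W}, and our modules are an algebraic form of the WKB
ansatz. In \S4 we use a version of Fedosov's flat connection on a bundle of
Weyl algebras \cite{F}. For the deformation quantization of Lagrangian
fibrations of smooth manifolds, see \cite{RY}.

The necessary facts about series are collected in \S1. In \S2 we construct
commutative subfields of $P$, and \S3 contains a cohomological computation.
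The theorems are proved in \S\S4 and 5.

\section{Skew-field $P$ and rings of series}

Put $K=k((x_1))\dots((x_n))$ and $V=K((z_1^{-1}))\dots((z_n^{-1}))$. For
$\gamma=(a,b)$ in $\Gamma=\Z^n\times\Z^n$ we write $t^\gamma=x^az^b$. We order
$\Gamma$ lexicographically by $(-b_n,\dots,-b_1,a_n,\dots,a_1)$.

If $R$ is a $k$-algebra without zero divisors, $R((\Gamma))$ denotes the ring
of series $f=\sum r_\gamma t^\gamma$ with well-ordered support, the $t^\gamma$
being central. Thus $V=k((\Gamma))$. We put $v(f)=\min\supp f$, and call the
corresponding term the {\it leading term} of $f$. For a subspace $\cB$, the
span of the leading terms of its elements is denoted by
$\gr\cB\subset R[\Gamma]$. All subalgebras and subfields contain $k$.

\smallskip
{\sc Definition 1.} A family of series is {\it summable} if the union of the
supports is well-ordered and each $\gamma$ lies in only finitely many of them.
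A subspace is {\it closed} if it contains the sums of its summable families. A
$k$-linear map is {\it strong} if it preserves summable families and their
sums. A series $f$ is {\it small} if $v(f)>0$. A strong operator $T$ is {\it
small} if there is a well-ordered set $\Sigma\subset\Gamma_{>0}$ such that
$\supp Tf\subset\supp f+\Sigma$ for all $f$.
\smallskip

We use Neumann's lemma \cite{N}. It says that the sum of two well-ordered
subsets of $\Gamma$, and the semigroup generated by a well-ordered subset of
$\Gamma_{>0}$, are well-ordered, and that in both cases each element has only
finitely many representations as a sum. Hence multiplication is strong in each
argument, and power series in a small operator define strong operators.
Further, given finitely many operators $t^{\gamma_j}(1+T_j)$ with $T_j$ small,
every product of them and their inverses has the form $t^\gamma(1+T)$ with $T$
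small, and one set $\Sigma$ serves for all the products.

We identify $P$ with $V$ as a vector space by $x^a\p^b\mapsto x^az^b$. By the
Leibniz rule, the product of two monomials in $P$ is their product in $V$
times a power series, with constant term $1$, in the small elements
$(x_iz_i)^{-1}$. So multiplication in $P$ is strong in each argument, and
leading terms multiply as they do in $V$. If the leading term of $L$ is a
multiple of $x^az^b$, we put $\nu(L)=b$, as in \cite{P}.

\begin{lem}\label{approx}
Let $\cB\subset R((\Gamma))$ be a closed subalgebra such that the algebra
$\gr\cB$ is finitely generated, and let $\cB'\subset R'((\Gamma))$ be a
subspace. Let $T:\cB\to\cB'$ be strong, with $v(Tf)\ge v(f)+\mu$ for a fixed
$\mu\in\Gamma$. If the induced map $\gr T:\gr\cB\to\gr\cB'$ of degree $\mu$ is
onto, then $T$ is onto and $\gr\ker T=\ker\gr T$.
\end{lem}

{\sc Proof.} Lift a finite set of homogeneous generators of $\gr\cB$. Taking
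polynomials in the lifts, we can lift every homogeneous element of degree
$\gamma$ to an element of $\cB$ supported in $\gamma+\Sigma$, where
$\Sigma\subset\Gamma_{\ge0}$ is a fixed well-ordered set.

Given $g\in\cB'$, we choose such lifts $f_\alpha$ by transfinite induction, so
that $\gr T$ takes the leading term of $f_\alpha$ to that of
$g-T(\sum_{\beta<\alpha}f_\beta)$. The values $v(f_\alpha)$ increase strictly.
Hence all the sums exist, and the process must end with a zero remainder. We
get $Tf=g$ with $v(f)=v(g)-\mu$.

If the leading term of $f_0$ lies in $\ker\gr T$, apply this to $g=Tf_0$. Then
$f_0-f\in\ker T$ has the same leading term as $f_0$.
\smallskip

We record some consequences. First, if $\cB$ is as in the lemma,
$\cB\subset\cB'$ and $\gr\cB=\gr\cB'$, then $\cB=\cB'$.

Next, suppose that the ordered monomials in the leading terms of
$y_1,\dots,y_m\in\cB$ form a basis of $\gr\cB$, each exponent running over
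$\Z$ or over $\Z_{\ge0}$. Replacing the leading terms by the $y_j$ and applying
the lemma, we see that every element of $\cB$ is uniquely a series in the
ordered monomials in the $y_j$. When $\cB=R((\Gamma))$, this replacement is an
operator of the form $1+\mbox{small}$, so its inverse is strong.

In particular, replacing each coordinate $x_i,z_i$ by an element of $V$ with
the same leading term defines an automorphism of $V$. Such automorphisms will
be called {\it substitutions}. They form a group and preserve leading terms.

Finally, let $G\subset V$ be a closed subfield. Its {\it rank} is the rank $r$
of the group $v(G^*)$. This group is ordered lexicographically in a suitable
basis, so $G=k((y_1))\dots((y_r))$. A {\it vector field} is a strong
derivation of $V$, that is, a $V$-linear combination of the $\p/\p x_i$ and
$\p/\p z_i$; the $1$-forms are the elements of the dual space. The forms
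$d\log y_j$ are linearly independent, because their coordinates in the basis
$d\log x_i,d\log z_i$ are congruent to the vectors $v(y_j)$ modulo small
elements. It follows that the rank of the closed subfield generated by a set
is the dimension of the $V$-span of the differentials of its elements.

We call $G$ {\it saturated} if it contains every $f\in V$ with leading
coefficient $1$ which has a positive power in $G$. In this case the binomial
series shows that $\Gamma/v(G^*)$ is torsion-free. So $V$ is the only saturated
closed subfield of rank $2n$.

\begin{lem}\label{action}
Let $X_i,Z_i$ be operators on $R((\Gamma))$ such that $x_i^{-1}X_i-1$ and
$z_i^{-1}Z_i-1$ are small and
$$[Z_i,X_j]=\delta_{ij},\qquad [X_i,X_j]=[Z_i,Z_j]=0.$$
Then $\sum c_{ab}x^a\p^b\mapsto\sum c_{ab}X^aZ^b$ is an action of $P$, strong in
each argument, and the map $A\mapsto A\cdot1$ preserves leading terms. A strong
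map which intertwines the $X_i,Z_i$ of two such actions is $P$-linear.
\end{lem}

{\sc Proof.} We have $X^aZ^b=x^az^b(1+T_{ab})$ with one set $\Sigma$ for all the
small operators $T_{ab}$. This gives all the assertions except
multiplicativity. For that it suffices to check the formula
$$Z_i^bX_i^a=\sum_{j\ge0}\binom bj a(a-1)\cdots(a-j+1)X_i^{a-j}Z_i^{b-j},
\qquad a,b\in\Z.$$
It holds for $b=0$. Left multiplication by the invertible operator $Z_i$ turns
the formula for $b$ into the formula for $b+1$, so it holds for all $b$.

\section{Frames and commutative subfields}

{\sc Definition 2.} A {\it polarization} is a choice, for each $i$, of one of
the two pairs
$$(q_i,p_i)=(x_i,z_i),\qquad (q_i,p_i)=(z_i,-x_i).$$
It is {\it standard} if $q_i=x_i$ for all $i$. We denote by $\hat q_i,\hat p_i$
the corresponding elements of $P$. A {\it frame} in this polarization is a
system $D=(D_1,\dots,D_n)$ of commuting vector fields such that
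\begin{equation}\label{frame}
D_iq_j=\delta_{ij},\qquad D_ip_j=D_jp_i,\qquad v(D_ip_j)>v(p_ip_j).
\end{equation}
The common kernel $G_D\subset V$ of the $D_i$ is a saturated closed subfield of
rank at most $n$. The frame is {\it complete} if this rank is $n$.
\smallskip

If $D$ is complete and $\ell_1,\dots,\ell_n\in G_D$ have independent
differentials, then $D_i$ is the derivative in $q_i$ at fixed $\ell$. The second
condition in (\ref{frame}) says that $\sum dz_i\wedge dx_i$ vanishes on the span
of the $D_i$. Equivalently, the $\ell_j$ commute for the usual Poisson bracket.
Thus a complete frame describes a Lagrangian fibration.

By (\ref{frame}), the operators $p_i^{-1}D_i$ are small and the operators
$p_i+D_i$ commute. By lemma \ref{action}, the rule
$$\hat q_i\mapsto q_i,\qquad \hat p_i\mapsto p_i+D_i$$
makes $V$ a $P$-module, which we denote by $V_D$. The map
$$\sigma_D:P\to V,\qquad \sigma_D(A)=A\cdot1$$
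has the form $1+\mbox{small}$. So it is bijective and has a strong inverse. We
put $F_D=\sigma_D^{-1}(G_D)$.

\begin{prop}\label{basic}
i) We have
\begin{equation}\label{mult}
\sigma_D(AB)=\sigma_D(A)\sigma_D(B),\qquad A\in P,\ B\in F_D.
\end{equation}
Hence $F_D$ is a closed commutative subfield of $P$, isomorphic to $G_D$.

ii) If $F_D$ is a maximal commutative subring, then every $G_D$-linear
endomorphism of the $P$-module $V_D$ is multiplication by an element of $G_D$.
\end{prop}

{\sc Proof.} Multiplication by an element of $G_D$ is $P$-linear by lemma
\ref{action}. This gives i). The module $V_D$ is free of rank one, so each of
its endomorphisms has the form $\sigma_D(A)\mapsto\sigma_D(AS)$ with $S\in P$.
By (\ref{mult}), it is $G_D$-linear exactly when $S$ commutes with $F_D$. This
gives ii).
\smallskip

Let $G$ be a saturated closed subfield of rank $r$. Choose monomials
$y_1,\dots,y_{2n-r}$ whose values give a basis of $\Gamma/v(G^*)$. Every element
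of $V$ is uniquely a series $\sum f_ay^a$ with $f_a\in G$. The vector fields
which kill $G$ have the basis $y_j\p/\p y_j$. We call the elements of the dual
space {\it forms relative to $G$}, and we write $d$ also for the relative
differential.

\begin{lem}\label{forms}
A closed $1$-form $\alpha$ relative to $G$ can be written uniquely as
$$\alpha=\sum_jc_j\,d\log y_j+dW,\qquad W=\sum_{a\ne0}W_ay^a,\qquad c_j,W_a\in G.$$
It is equal to $dg/g$ for some $g\in V^*$ if and only if all the $c_j$ are
integers and $W$ is small.
\end{lem}

{\sc Proof.} The form $\sum_{j,a}\alpha_{j,a}y^a\,d\log y_j$ is closed if and only
if $a_i\alpha_{j,a}=a_j\alpha_{i,a}$ for all $i,j,a$. So we must take
$c_j=\alpha_{j,0}$ and define $W_a$ by $\alpha_{j,a}=a_jW_a$. For the second
assertion, note that the elements of $V^*$ are the products $fy^ae^W$, where
$f\in G^*$ and $W$ is small with $W_0=0$.
\smallskip

We call the $c_j$ the {\it residues} of $\alpha$. The class of $W$ modulo small
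elements is its {\it polar part}.

\section{Commuting derivations}

For commuting operators $N_1,\dots,N_s$ on a space $Q$, we denote by
$H^i(N_1,\dots,N_s;Q)$ the cohomology of the Koszul complex. Thus $H^0$ is the
common kernel, and $H^1$ is the space of tuples $(f_i)$ with $N_if_j=N_jf_i$,
modulo the tuples $(N_if)$. If $N_1$ is onto, the inclusion of its kernel gives
\begin{equation}\label{koszul}
H^i(N_2,\dots,N_s;\ker N_1)=H^i(N_1,\dots,N_s;Q).
\end{equation}

\begin{prop}\label{coh}
Let $N_1,\dots,N_s$ be commuting strong derivations of $R((\Gamma))$ which
preserve $V$ and a closed subalgebra $Q$. Assume that $\gr Q=k[\Delta]$ for a
subgroup $\Delta\subset\Gamma$. Then $H^0(N_1,\dots,N_s;Q)$ is a skew-field, and
$H^1(N_1,\dots,N_s;Q)$ has dimension $s$ as a left vector space over it.
\end{prop}

{\sc Proof.} The geometric series shows that $Q$ is a skew-field, and hence so
is $H^0$. We use induction on the rank of $\Delta$, for all $R$ at once. If all
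the $N_i$ vanish on $Q$, as they do when $\Delta=0$, the claim is clear. So
assume that $N_1\ne0$ on $Q$. We shall make $N_1$ surjective by adjoining one
logarithm.

Take $y_j\in Q$ with leading terms $t^{\gamma_j}$, where the $\gamma_j$ form a
basis of $\Delta$. Put $\mu=\min_j v(y_j^{-1}N_1y_j)\in\Delta$. Expanding in the
$y_j$, we see that $v(N_1f)\ge v(f)+\mu$ on $Q$, and that the induced graded map
is
$$t^\delta\mapsto\lambda(\delta)t^{\delta+\mu}$$
for a nonzero homomorphism $\lambda:\Delta\to k$. Fix $y=y_j$ and
$\gamma=\gamma_j$ with $\lambda(\gamma)\ne0$. Write $y=t^\gamma e^u$, where
$u\in R((\Gamma))$ is small.

Let $\rho$ be a central variable. Extend the $N_i$ to strong derivations of
$R[\rho]((\Gamma))$ by $N_i\rho=t^{-\gamma}N_it^\gamma\in V$. They still commute,
and they commute with $N_0=\p/\p\rho$. Put $h=\rho+u$.

The operator $\ad h=\ad u$ is small. It is the logarithm of conjugation by $y$,
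and so it preserves $Q$. The formula for the derivative of an exponential gives
$$y^{-1}N_iy=\frac{1-e^{-\ad u}}{\ad u}\,(N_ih),\qquad i=1,\dots,s.$$
Inverting this power series in $\ad u$, we find that $N_ih$ belongs to $Q$ and
has the same leading term as $y^{-1}N_iy$.

Let $\widetilde Q$ consist of the sums $\sum_{m\ge0}f_mh^m$, where $(f_m)$ is a
summable family in $Q$. It is closed, since the operator
$\sum f_m\rho^m\mapsto\sum f_mh^m$ on $R[\rho]((\Gamma))$ has the form
$1+\mbox{small}$. By the preceding paragraph, $\widetilde Q$ is a subalgebra
preserved by $N_0,\dots,N_s$. We have $\gr\widetilde Q=k[\rho][\Delta]$.

On $\widetilde Q$ the derivation $N_0$ is onto, with kernel $Q$. The derivation
$N_1$ raises $v$ by at least $\mu$, and it induces the map
$$t^\delta f(\rho)\mapsto
t^{\delta+\mu}\bigl(\lambda(\delta)f(\rho)+\lambda(\gamma)f'(\rho)\bigr).$$
This map is onto, and its kernel is $k[\ker\lambda]$. By lemma \ref{approx},
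$N_1$ is onto on $\widetilde Q$, and its kernel $Q_1$ is a closed subalgebra with
$\gr Q_1=k[\ker\lambda]$. Applying (\ref{koszul}) twice, we get
$$H^i(N_1,\dots,N_s;Q)=H^i(N_0,\dots,N_s;\widetilde Q)
=H^i(N_0,N_2,\dots,N_s;Q_1).$$
These identifications are linear over the common skew-field $H^0$. The last
term again involves $s$ derivations, and $\ker\lambda$ has smaller rank than
$\Delta$. This finishes the induction.

\begin{prop}\label{complete}
Let $D$ be a frame such that $F_D$ is a maximal commutative subring of $P$. Then

i) $D$ is complete;

ii) if $D'$ is a frame in the same polarization and $F_{D'}=F_D$, then $D'=D$.
\end{prop}

{\sc Proof.} i) Let $G=G_D$ have rank $r$. Let $\Lambda$ be the $G$-space of
closed $1$-forms relative to $G$, and let $\Lambda_0$ consist of those which
vanish on all the $D_i$. Evaluation on the $D_i$ gives a $G$-linear map
$$\pi:\Lambda/dV\to H^1(D_1,\dots,D_n;V).$$
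Its kernel is the image of $\Lambda_0$. Also $\Lambda_0\cap dV=0$, by the
definition of $G$. The source of $\pi$ has dimension $2n-r$ by lemma
\ref{forms}, and the target has dimension $n$ by proposition \ref{coh}. So
$\dim_G\Lambda_0\ge n-r$.

The Lie derivatives along the $D_i$ kill $\Lambda_0$. Differentiating a shortest
linear relation with one coefficient equal to $1$, we see that elements of
$\Lambda_0$ which are independent over $G$ are independent over $V$. But they
lie in the annihilator of the $D_i$, which has dimension $n-r$ over $V$. Hence
$\dim_G\Lambda_0=n-r$, and $\pi$ is onto. Since $(p_i)$ is a cocycle, there is
$\beta\in\Lambda$ with $\beta(D_i)=p_i$ for all $i$.

The $dq_i$ together with a basis of $\Lambda_0$ form a $V$-basis of the relative
$1$-forms. All these forms are closed, so the dual basis
$D_1,\dots,D_n,\eta_1,\dots,\eta_{n-r}$ consists of commuting vector fields.
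Suppose that $r<n$. The operator $\eta_1+\beta(\eta_1)$ commutes with $G$ and
with the $q_i$. It also commutes with $D_i+p_i=D_i+\beta(D_i)$, because $\beta$
is closed. So it is a $G$-linear endomorphism of $V_D$ which is not a
multiplication. This contradicts proposition \ref{basic}, ii).

ii) The map $\varphi=\sigma_{D'}\sigma_D^{-1}:V_D\to V_{D'}$ is a strong
isomorphism of modules. It preserves leading terms and fixes $1$, $q_i$ and
$p_i$. Let $V_0$ be the set of $f\in V$ such that
$\varphi\circ f\circ\varphi^{-1}$ is a multiplication operator. This operator is
then multiplication by $\varphi(f)$.

The set $V_0$ is a closed subfield. It contains the $q_i$, and it contains $G_D$
by (\ref{mult}). So its rank is $2n$ by i). Taking commutators with $p_i+D_i$,
we see that $D_iV_0\subset V_0$ and that $\varphi(D_if)=D'_i\varphi(f)$ for
$f\in V_0$.

Let $f\in V$ have leading coefficient $1$, and let $f^m\in V_0$ for some $m>0$.
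Choose $g\in V$ with $g^m=\varphi(f^m)$. Then $\kappa_i=D_if/f$ lies in $V_0$,
and $D'_ig/g=\varphi(\kappa_i)$. The operator
$T=\varphi\circ f\circ\varphi^{-1}$ commutes with the $q_i$ and with $G_{D'}$,
and it satisfies
$$[p_i+D'_i,T]=\varphi(\kappa_i)T.$$
Therefore $g^{-1}T$ is a $G_{D'}$-linear endomorphism of $V_{D'}$. By proposition
\ref{basic} it is a multiplication, and so $f\in V_0$.

Thus $V_0$ is saturated, whence $V_0=V$. So $\varphi$ is a strong field
automorphism which fixes the coordinates. It is the identity, and $D'=D$.

\section{Maximal subfields}

\begin{thm}\label{max}
For a subring $F\subset P$ the following conditions are equivalent:

i) $F$ is a maximal commutative subring;

ii) $F=F_D$ for a complete frame $D$ in one of the $2^n$ polarizations.

When they hold, $F$ is an $n$-dimensional local field $k((T_1))\dots((T_n))$,
and $D$ is determined by $F$ and the polarization. If $\nu(F^*)$ has rank $n$,
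one can take the standard polarization.
\end{thm}

{\sc Remark 1.} The leading monomials of commuting operators need not commute
in $P$. For example, the operators $x_2+(1+x_1)\p_1\p_2^{-1}$ and $(1+x_1)\p_2$
commute, and their leading monomials are $x_2$ and $\p_2$. We shall therefore
find the Lagrangian structure of $F$ in a larger ring.
\smallskip

Let $\cA$ be the Weyl algebra over $k$ with generators $\xi_i,\zeta_i$,
$i=1,\dots,n$, where $[\zeta_i,\xi_j]=\delta_{ij}$. For a subspace $U$ of the span
of the generators, let $\cA(U)$ be the subalgebra generated by $U$. Put
$\cW=\cA((\Gamma))$ and $e_i=(x_iz_i)^{-1}$. The elements $e_i/x_i$ and
$e_i^{-1}/z_i$ are small. So lemma \ref{action}, applied to left
multiplications, gives a strong homomorphism $\tau:P\to\cW$ which preserves
leading terms, with
\begin{equation}\label{tau}
\tau(x_i)=x_i+e_i\xi_i,\qquad \tau(\p_i)=z_i+e_i^{-1}\zeta_i.
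\end{equation}

Let a vector field $\eta$ act on $\cW$ through the $t^\gamma$, and put
$$\nabla_\eta=\eta+\sum_i\Bigl(e_i\eta(z_i)\ad\xi_i-e_i^{-1}\eta(x_i)\ad\zeta_i
-e_i^{-1}\eta(e_i)\ad(\xi_i\zeta_i)\Bigr).$$
This is the unique strong derivation of $\cW$ which extends $\eta$ and kills the
elements (\ref{tau}). Hence it kills $\tau(P)$. By the uniqueness, the
derivations $\nabla_1,\dots,\nabla_{2n}$ attached to the coordinate vector fields
commute. They have the form
\begin{equation}\label{nabla}
\nabla_{\p/\p x_i}=-e_i^{-1}(\ad\zeta_i+\mbox{small}),\qquad
\nabla_{\p/\p z_i}=e_i(\ad\xi_i+\mbox{small}).
\end{equation}
So the leading coefficient of an element of their common kernel lies in the
center $k$ of $\cA$. Lemma \ref{approx}, applied to $\tau$, now shows that this
kernel is exactly $\tau(P)$.

\smallskip
{\sc Definition 3.} A subalgebra of $\cW$ is {\it stable} if it is closed,
contains $V$ and is preserved by all the $\nabla_j$.

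\begin{lem}\label{stable}
If $\cB$ is stable, then $\gr\cB=\cA(U)[\Gamma]$ for a subspace $U=U(\cB)$ of the
span of the $\xi_i,\zeta_i$. The dimension of $H^1(\nabla;\cB)$ over
$H^0(\nabla;\cB)$ is $2n-\dim U$.
\end{lem}

{\sc Proof.} We have $\gr\cB=\bar\cB[\Gamma]$ for a subalgebra
$\bar\cB\subset\cA$. By (\ref{nabla}), it is preserved by the $\ad\xi_i$ and
$\ad\zeta_i$. Symmetrization identifies $\cA$, as a vector space, with the
polynomials in $\xi,\zeta$. These operators then become the partial derivatives,
up to sign, and $\cA(U)$ becomes the symmetric algebra of $U$.

Let $U$ be the space of homogeneous linear elements of $\bar\cB$. Take a basis
$u_i$ of $U$, and complete it by elements $w_j$ to a basis of the span of the
$\xi_i,\zeta_i$. Suppose that $f\in\bar\cB\setminus\cA(U)$ has least degree.
Then all its partial derivatives are polynomials in the $u_i$. The mixed
derivatives $\p^2f/\p u_i\p w_j$ therefore vanish, and the $\p f/\p w_j$ are
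constants. So $f$ is an element of $\cA(U)$ plus a nonzero linear combination of
the $w_j$. This contradicts the definition of $U$. Hence $\bar\cB=\cA(U)$.

Let $m=\dim U$. Number the $\nabla_j$ so that the first $m$ of the corresponding
partial derivatives restrict to a basis of $U^*$, and take for $u_1,\dots,u_m$
the dual basis. Apply lemma \ref{approx} to $\nabla_1$ on $\cB$, then to
$\nabla_2$ on its kernel, and so on. At the $j$-th step the derivation is onto,
and the graded algebra of its kernel is
$\cA(\langle u_{j+1},\dots,u_m\rangle)[\Gamma]$. After $m$ steps we reach a closed
subalgebra $Q$ with $\gr Q=k[\Gamma]$. By (\ref{koszul}),
$$H^i(\nabla;\cB)=H^i(\nabla_{m+1},\dots,\nabla_{2n};Q).$$
It remains to apply proposition \ref{coh}.

\begin{lem}\label{lagr}
Let $F$ be a maximal commutative subring of $P$. Then $\tau(F)$ is contained in a
commutative stable subalgebra $\cC$ with $\dim U(\cC)=n$.
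\end{lem}

{\sc Proof.} If a set of commuting elements of $\cW$ is preserved by the
$\nabla_j$, then its centralizer is stable, and its double centralizer is stable
and commutative. So there are commutative stable subalgebras $\cC\supset\tau(F)$.
Choose one for which the dimension $r$ of $U=U(\cC)$ is maximal. The space $U$
is isotropic for the commutator, so $r\le n$.

Take $u_1,\dots,u_r\in\cC$ whose leading terms form a basis of $U$. The elements
of $\cC$ are series in the $u_j$ over $V$. So the centralizer $\cZ$ of $\cC$ is
the common kernel of the commuting derivations $\ad u_j$. On $\cA$ they induce
derivatives in $r$ independent constant directions. Applying lemma \ref{approx}
to them in turn, as above, we get $U(\cZ)=U^\perp$, which has dimension $2n-r$.

Since $F$ is its own centralizer in $P$, we have
$H^0(\nabla;\cC)=H^0(\nabla;\cZ)=\tau(F)$. By lemma \ref{stable}, the $F$-linear
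map
$$H^1(\nabla;\cC)\to H^1(\nabla;\cZ)$$
goes from a space of dimension $2n-r$ to a space of dimension $r$.

If $r<n$, this map has a kernel. That is, there is $w\in\cZ\setminus\cC$ with
$\nabla_jw\in\cC$ for all $j$. The double centralizer of $\cC\cup\{w\}$ is then a
commutative stable subalgebra strictly larger than $\cC$. By lemma \ref{approx},
its space $U$ is strictly larger too. This contradicts the choice of $\cC$.
\smallskip

{\sc Proof of theorem \ref{max}.} Let $F$ be maximal, and hence a field. Take
$\cC$ from lemma \ref{lagr} and put $U=U(\cC)$. We construct in turn a
polarization, a projection $\chi:\cW\to V$ and a frame.

Choose a maximal set $I$ such that the $\xi_i$, $i\in I$, are independent modulo
$U$. For $j\notin I$, the space $U$ contains an element of
$\xi_j+\sum_{i\in I}k\xi_i$. Taking commutators with these elements, we see that
$U$ meets the span of the $\xi_i$ $(i\in I)$ and the $\zeta_j$ $(j\notin I)$ only
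in zero. Take the polarization in which $q_i=x_i$ exactly for $i\in I$. For
$j\notin I$, rename $(\zeta_j,-\xi_j,e_j^{-1})$ as $(\xi_j,\zeta_j,e_j)$. In the
new notation we have, for all $i$,
$$\tau(\hat q_i)=q_i+e_i\xi_i,\qquad \tau(\hat p_i)=p_i+e_i^{-1}\zeta_i,\qquad
v(e_i^{-1})>v(p_i).$$
The formulas (\ref{nabla}) hold with $q,p$ in place of $x,z$, and $U$ is
complementary to the span of the $\xi_i$.

Choose $u_i\in\cC$ with leading terms in $\zeta_i+\sum_jk\xi_j$. Every $w\in\cW$
is uniquely a series $\sum_{a,b\ge0}w_{ab}\xi^au^b$ with $w_{ab}\in V$. Hence
$\cW=(\sum\xi_j\cW)\oplus\cC$. Replace $u_i$ by the $\cC$-component of $\zeta_i$,
which has the same leading term. With these new $u_i$, put $\chi(w)=w_{00}$. The
map $\chi$ is strong and $V$-linear, and it does not decrease $v$. It satisfies
$\chi(1)=1$, $\chi(\zeta_i)=0$ and
\begin{equation}\label{chi}
\ker\chi=\sum_j\xi_j\cW+\sum_j\cW u_j,\qquad
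\chi(wc)=\chi(w)\chi(c)\quad(c\in\cC).
\end{equation}

By (\ref{nabla}),
$$\chi(\nabla_{\p/\p p_j}u_l)=-e_j(\delta_{jl}+\mbox{small}),\qquad
v\bigl(\chi(\nabla_{\p/\p q_i}u_l)\bigr)\ge v(e_i^{-1}).$$
So there are unique vector fields $D_i=\p/\p q_i+\sum_jb_{ij}\,\p/\p p_j$ with
$\chi(\nabla_{D_i}u_l)=0$ for all $l$. Their coefficients satisfy
$$v(b_{ij})\ge v(e_i^{-1}e_j^{-1})>v(p_ip_j).$$

Put $\Phi_i(w)=\nabla_{D_i}w+e_i^{-1}\zeta_iw$. Since
$\nabla_{D_i}(e_j\xi_j)=-D_iq_j=-\delta_{ij}$, we have
$$\Phi_i(e_j\xi_jw)=e_j\xi_j\Phi_i(w),\qquad
\Phi_i(wu_j)=\Phi_i(w)u_j+w\nabla_{D_i}u_j.$$
Here $\nabla_{D_i}u_j$ lies in $\cC\cap\ker\chi=\sum_l\cC u_l$. Thus $\Phi_i$
preserves $\ker\chi$. It follows that $\chi\Phi_i=D_i\chi$, because both sides
vanish on $\ker\chi$ and they agree on $V$.

Put $\sigma=\chi\tau$. Applying the last identity to $\tau(A)$, and using
(\ref{chi}), we get
\begin{equation}\label{sigma}
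\sigma(\hat p_iA)=(p_i+D_i)\sigma(A),\qquad \sigma(\hat q_iA)=q_i\sigma(A),
\qquad A\in P.
\end{equation}
The map $\sigma:P\to V$ is strong and preserves leading terms, so it is onto by
lemma \ref{approx}. By (\ref{sigma}), the operators $p_i+D_i$ commute. This means
that $[D_i,D_j]=0$ and $D_ip_j=D_jp_i$. So $D$ is a frame, and (\ref{sigma})
shows that $\sigma=\sigma_D$.

For $A\in F$, formula (\ref{chi}) gives $\sigma(\hat p_iA)=p_i\sigma(A)$. Hence
$D_i\sigma(A)=0$. Thus $F\subset F_D$, and $F=F_D$ by maximality. By proposition
\ref{complete}, the frame is complete and is unique in its polarization. The
field $F$ is isomorphic to $G_D$, and so it is an $n$-dimensional local field.

Conversely, let $D$ be complete, and let $F\supset F_D$ be a maximal commutative
subring. By what we have proved, $v(F^*)$ has rank $n$. It contains the group
$v(G_D^*)$, which has rank $n$ and for which $\Gamma/v(G_D^*)$ is torsion-free.
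So the two groups coincide. Lemma \ref{approx} gives $G_D=\sigma_D(F)$, that is,
$F_D=F$.

Finally, suppose that $\nu(F^*)$ has rank $n$, and return to the notation
(\ref{tau}). For each $j$ there is $L\in F$ with $\nu(L)=\nu(\p_j^m)$ for some
$m>0$. Let $f\in K$ be the coefficient of $\p_j^m$ in $L$. Then
$$(fz_j^m)^{-1}\tau(L)=(1+x_j\zeta_j)^m+\dots,$$
where the omitted terms have larger value than every element of $K^*$.
Subtracting $1$, we get an element of $\cC$ with leading term $mx_j\zeta_j$. So
$U$ is spanned by the $\zeta_j$, and our construction gives the standard
polarization. The theorem is proved.

\smallskip
{\sc Definition 4.} Commuting operators $L_1,\dots,L_n$ are {\it independent} if
the value group of the closed subfield they generate has rank $n$.
\smallskip

This holds, for instance, if the $v(L_i)$ or the $\nu(L_i)$ are linearly
independent. For $L_i\in F_D$, independence means that the differentials of the
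$\sigma_D(L_i)$ are linearly independent.

\begin{cor}\label{central}
The centralizer of any commuting family in $P$ contains $n$ independent
commuting operators. The centralizer of $n$ independent commuting operators is
commutative and is an $n$-dimensional local field.
\end{cor}

{\sc Proof.} Any commuting family lies in a maximal subfield $F_D$. This proves
the first claim.

Let $L_1,\dots,L_n\in F_D$ be independent. Since $G_D$ is saturated, we can
choose the parameters $T_j$ of $F_D$ so that a positive power $T_j^m$ lies in the
closed subfield generated by the $L_i$. Let $S\ne0$ commute with the $L_i$. Then
$T=T_j$ and $T'=STS^{-1}$ have the same leading term and the same $m$-th power. So
$$\sum_{i=0}^{m-1}T^i(T-T')(T')^{m-1-i}=0.$$
If $T\ne T'$, all the summands have the same nonzero leading term, which is
impossible. Hence $S$ commutes with $F_D$, and $S\in F_D$.

\begin{cor}
The rule $\ell_i=\sigma_D(L_i)$, in the standard polarization, is a bijection
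between commuting $n$-tuples in $P$ with linearly independent $\nu(L_i)$ and
Poisson commuting $n$-tuples in $V$ with linearly independent $\nu(\ell_i)$.
\end{cor}

{\sc Proof.} The rule is well defined by theorem \ref{max} and corollary
\ref{central}. Given $\ell$, the transition matrix from $d\log x_i,d\log z_i$ to
$d\log x_i,d\log\ell_i$ is invertible over the valuation ring of $V$. So the
derivatives $D_i$ in $x_i$ at fixed $\ell$ exist, and
$v(D_iz_j)\ge v(z_j/x_i)>v(z_iz_j)$. They form the only frame in this
polarization which kills $\ell$. It is complete, and
$L_i=\sigma_D^{-1}(\ell_i)$ is the inverse rule.

\section{The conjugacy theorems}

{\sc Definition 5.} A {\it symbol} of a commuting family $L=(L_\alpha)$ in $P$ is
a pair $(D,\ell)$, where $D$ is a complete frame, all the $L_\alpha$ lie in $F_D$,
and $\ell_\alpha=\sigma_D(L_\alpha)$.
\smallskip

By theorem \ref{max}, every commuting family has a symbol.

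\begin{thm}\label{conj}
Let $L=(L_\alpha)$ and $M=(M_\alpha)$ be two commuting families in $P$, and let
$(D,\ell)$ be a symbol of $L$. The following conditions are equivalent:

i) there is $S\in P^*$ such that $M_\alpha=SL_\alpha S^{-1}$ for all $\alpha$;

ii) there are a symbol $(D',\ell')$ of $M$ in the same polarization and a
substitution $\varphi$ such that
$$\varphi(q_i)=q_i,\qquad \varphi(\ell'_\alpha)=\ell_\alpha,\qquad
\varphi D'_i\varphi^{-1}=D_i,$$
and the closed form $\sum_i(\varphi(p_i)-p_i)\,dq_i$ relative to $G_D$ has
integer residues and zero polar part.

If $L$ and $M$ are independent $n$-tuples, each of them has at most one symbol in
a given polarization. In this case at most one substitution satisfies the first
two equations in ii), and these imply the third.
\end{thm}

{\sc Proof.} The $dq_i$ are the basis of relative forms dual to the $D_i$. The
form in ii) is closed because $D_i\varphi(p_j)=\varphi(D'_ip_j)$ is symmetric in
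$i,j$. By lemma \ref{forms}, the condition on this form means that
\begin{equation}\label{gauge}
\varphi(p_i)=p_i+D_ig/g,\qquad i=1,\dots,n,
\end{equation}
for some $g\in V^*$.

Suppose that a frame $D'$ and a substitution $\varphi$ satisfy
$\varphi(q_i)=q_i$, $\varphi D'_i\varphi^{-1}=D_i$ and (\ref{gauge}). Then
$f\mapsto g\varphi(f)$ is an isomorphism $V_{D'}\to V_D$, by lemma \ref{action}.
Put $S=\sigma_D^{-1}(g)$. This isomorphism and (\ref{mult}) give
$$\sigma_D(M_\alpha S)=M_\alpha\cdot g=g\,\varphi(\sigma_{D'}M_\alpha),\qquad
\sigma_D(SL_\alpha)=g\ell_\alpha.$$
Therefore
\begin{equation}\label{iff}
M_\alpha S=SL_\alpha\quad\Longleftrightarrow\quad
\varphi(\sigma_{D'}M_\alpha)=\ell_\alpha.
\end{equation}
This proves ii) $\Rightarrow$ i).

Given $S$ as in i), put $g=\sigma_D(S)$. The operator $p_i^{-1}D_i$ is small, so
$\varphi(q_i)=q_i$ and (\ref{gauge}) define a substitution. Put
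$D'_i=\varphi^{-1}D_i\varphi$. The expression
$D'_ip_j=\varphi^{-1}D_i(p_j+D_jg/g)$ is symmetric in $i,j$, and its value exceeds
$v(p_ip_j)$. So $D'$ is a frame. It is complete, since
$G_{D'}=\varphi^{-1}(G_D)$. By (\ref{iff}), the pair $(D',\varphi^{-1}\ell)$ is a
symbol of $M$. This proves i) $\Rightarrow$ ii).

For independent tuples, the symbols are unique by corollary \ref{central} and
theorem \ref{max}. The differentials of the $q_i$ and $\ell_i$ form a basis of the
$1$-forms, so a vector field is determined by its values on these elements. Hence
the first two equations imply the third. Finally, if a substitution fixes $q$ and
$\ell$, its fixed field is closed, saturated and of rank $2n$. So it is the
identity.
\smallskip

We now make the answer explicit for $L_i\in\p_i+P_-$. Put
$C=k((z_1^{-1}))\dots((z_n^{-1}))$. Let $V_-\subset V$ and $C_-\subset C$ consist
of the series in which only negative powers of $z_n$ occur.

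\begin{thm}\label{monic}
Let $L_i\in\p_i+P_-$, $i=1,\dots,n$, commute. There are unique expansions
$$\p_i=\sum_{b\in\Z^n}\omega_{i,b}\,L_1^{b_1}\cdots L_n^{b_n},\qquad
\omega_{i,b}\in K.$$
Let $c_{i,b}\in k$ be the coefficient of the monomial $x_i^{-1}$ in
$\omega_{i,b}$, and put $c_i(L)=\sum_bc_{i,b}z^b$. For two such tuples $L,M$ the
following conditions are equivalent:

i) $L$ and $M$ are conjugate by an element of $P^*$;

ii) $L$ and $M$ are conjugate by an element of $1+P_-$;

iii) $c_i(L)=c_i(M)$ for $i=1,\dots,n$.

The map $L\mapsto(c_1(L),\dots,c_n(L))$ induces a bijection from the set of
conjugacy classes of these tuples onto $(C_-)^n$.
\end{thm}

{\sc Proof.} Let $(D,\ell)$ be the symbol of $L$ in the standard polarization.
Since $\sigma_D(\p_i)=z_i$ and $\sigma_D$ preserves $v$, we have
$\ell_i\in z_i+V_-$. Let $\psi$ be the substitution $x_i\mapsto x_i$,
$z_i\mapsto\ell_i$. Then $D_i=\psi\circ\p/\p x_i\circ\psi^{-1}$, and by
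(\ref{mult})
$$\sigma_D\Bigl(\sum_bf_bL^b\Bigr)=\psi\Bigl(\sum_bf_bz^b\Bigr),\qquad f_b\in K.$$
So the expansions exist and are unique, and
$$\omega_i:=\sum_b\omega_{i,b}z^b=\psi^{-1}(z_i)\in z_i+V_-.$$
We have $D_iz_j=\psi(\p\omega_j/\p x_i)$. Hence the form
$\omega=\sum\omega_i\,dx_i$ is closed relative to $C$. Its residues with respect
to $x_1,\dots,x_n$ are the $c_i(L)$, and they lie in $C_-$.

Conversely, let $c_1,\dots,c_n\in C_-$ be given. Put $\omega_i=z_i+c_i/x_i$.
Define a substitution $\psi$ by $\psi^{-1}(x_i)=x_i$, $\psi^{-1}(z_i)=\omega_i$,
and put $D_i=\psi\circ\p/\p x_i\circ\psi^{-1}$. The formula for $D_iz_j$ shows
that $D$ is a frame. It is complete, with $G_D=\psi(C)$. The operators
$L_i=\sigma_D^{-1}\psi(z_i)$ commute, lie in $\p_i+P_-$ and have the invariants
$c_i$.

Now let $\psi'$ and $\omega'$ be attached to $M$. The substitution of theorem
\ref{conj} is $\varphi=\psi(\psi')^{-1}$, and
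$\varphi(z_i)-z_i=\psi(\omega'_i-\omega_i)$. So $L$ and $M$ are conjugate if and
only if $\omega'-\omega$ is a logarithmic differential relative to $C$. By lemma
\ref{forms},
$$\omega'-\omega=\sum_i\bigl(c_i(M)-c_i(L)\bigr)\frac{dx_i}{x_i}+dW,\qquad
W\in V_-.$$
Since $C_-\cap\Z=0$, condition i) implies iii). If iii) holds, we can take
$g=\psi(e^W)\in1+V_-$ in (\ref{gauge}). Then $S=\sigma_D^{-1}(g)$ lies in $1+P_-$,
which gives ii). Clearly ii) implies i).

\smallskip
{\sc Remark 2.} Parshin's theorem for $E$ is contained in the case $c=0$. Indeed,
let $L_i\in\p_i+E_-$. The operator $\sum f_b\p^b\mapsto\sum f_bL^b$ has the form
$1+\mbox{small}$ and preserves the closed subspace $E$. So its inverse preserves
$E$ too. Hence the $\omega_{i,b}$ are Taylor series, and all the $c_i(L)$ vanish.
For $M=(\p_1,\dots,\p_n)$ the series $W$ has no poles in $x$, and therefore
$S\in1+E_-$.

\smallskip
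{\sc Remark 3.} Let $\mbox{res}_P$ denote the coefficient of
$x_1^{-1}\cdots x_n^{-1}\p_1^{-1}\cdots\p_n^{-1}$. For $n=1$, the numbers
$\mbox{res}_P(L^b)$ determine the class of $L\in\p+P_-$ \cite[Theorem 2]{P}. This
fails for every $n\ge2$. Take
$$L=(\p_1,\dots,\p_{n-1},\ \p_n+x_n^{-1}\p_n^{-1}).$$
The variable $x_1$ does not occur, so
$\mbox{res}_P(L^b)=0=\mbox{res}_P(\p^b)$ for all $b\in\Z^n$. But
$c_n(L)=-z_n^{-1}+\dots$ is not zero, so $L$ is not conjugate to
$(\p_1,\dots,\p_n)$.

\smallskip
{\sc Remark 4.} A family whose centralizer is not commutative lies in many maximal
subfields, and so it has many symbols. Theorem \ref{conj} applies to it, but we do
not obtain a normal form for such a family which is independent of this choice.

\end{document}
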